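\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem*{Theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Hb}{\overline{\mathcal{H}}}

\title[Rigidity and extremality of hyperelliptic classes]{A short proof of rigidity and extremality for hyperelliptic classes in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blankers, extending work of Chen and Tarasca, proved that the loci of genus-two curves with marked Weierstrass points, conjugate pairs and free points have rigid and extremal classes. We give a short proof with no induction and no formula for a class of codimension greater than one. Forgetful maps reduce the theorem in one step to three loci with at most two markings. The hardest of these is settled by the same inequality that makes the Weierstrass divisor rigid.
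\end{abstract}

\maketitle

\section*{Introduction}

A smooth curve of genus two carries a hyperelliptic involution. Its six fixed points are the \emph{Weierstrass points}, and its other orbits are the \emph{conjugate pairs}. Marking $\ell$ Weierstrass points, $m$ conjugate pairs and $n$ further points, and taking the closure, gives a subvariety $\Hb_{2,\ell,2m,n}$ of codimension $\ell+m$ in $\Mb_{2,\ell+2m+n}$. Its class was shown to be rigid and extremal by Rulla \cite{Rul01} for the Weierstrass divisor $W=\Hb_{2,1,0,0}$, by Chen and Tarasca \cite{CT16} when $m=n=0$, and by Blankers \cite{Bla20} in general. We reprove Blankers' theorem, together with the earlier cases, in the following form.

\begin{Theorem}
Let $0\le \ell\le 6$ and $m,n\ge 0$. If an effective cycle of codimension $\ell+m$ on $\Mb_{2,\ell+2m+n}$ has the same intersection numbers as $\Hb_{2,\ell,2m,n}$ with all products of divisor classes, then it is the cycle $\Hb_{2,\ell,2m,n}$. In particular, the class of $\Hb_{2,\ell,2m,n}$ is rigid and extremal in the cone of effective classes of codimension $\ell+m$.
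\end{Theorem}

The proof in \cite{Bla20} is an induction on codimension, modelled on \cite[Theorem 4]{CT16} and started by test-curve computations, one of which uses admissible covers. Its difficult case is that of two Weierstrass points. There, pushing forward does not distinguish the hyperelliptic locus from the boundary locus where both markings have collided at one Weierstrass point. For $n=0$, Chen and Tarasca exclude this boundary locus by listing the classes which could accompany it, using the cone of curves of $\Mb_2$, and finding a negative coefficient in an eight-term expression for $[\Hb_{2,2,0,0}]$ \cite[Theorem 5]{CT16}. For $n>0$, Blankers adds a second induction, which uses their theorem, the semi-ampleness of $\psi$ on $\Mb_{2,1}$, and a computer evaluation of an intersection number.

We replace all of this by two observations. First, the class $\psi\cdot W$, placed on the boundary divisor $\Delta\cong\Mb_{2,1}$ of $\Mb_{2,2}$ where the markings collide, detects the unwanted locus. It vanishes on $\Hb_{2,2,0,0}$, is non-negative on every possible term of a decomposition, and is positive on the unwanted locus because
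\[
\psi^2\cdot W^2<0 .
\]
This inequality follows from adjunction, and it also proves that $W$ is rigid. Second, each condition defining $\Hb_{2,\ell,2m,n}$ involves at most two markings. We can therefore forget all the other markings at once, and free points need no separate treatment.

The use of forgetful maps to constrain the terms of a decomposition comes from \cite{CT16,Bla20}. Our two general lemmas are variants of criteria of Chen and Coskun \cite{CC14,CC15}, and we prove both. No earlier result on rigidity or extremality is assumed.

\subsection*{Structure of the paper}
Section \ref{sec-prelim} lists the standard facts we use, proves the inequality above, and gives the two lemmas on effective cycles. Section \ref{sec-main} treats the three basic loci and deduces the Main Theorem. Section \ref{sec-higher} records what the reduction gives in higher genus.

\section{Preliminaries on $\Mb_{2,n}$ and effective cycles}
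\label{sec-prelim}

We work over $\mathbb{C}$. Subvarieties are closed and irreducible, and cycles may have rational or real coefficients. On moduli spaces we use stack fundamental classes and take local coordinates in charts of the stack. The coarse spaces are projective and $\mathbb{Q}$-factorial, and passing to them only rescales each subvariety by a positive number.

\subsection*{Moduli spaces of curves}
Let $\rho_S$ be the map which forgets all markings outside a set $S$. View $f\colon\Mb_{2,1}\to\Mb_2$ as the universal curve, let $N\subset\Mb_{2,1}$ be the locus of nodes of its fibers, and let $\psi=c_1(\omega_f)$. Let $W\subset \Mb_{2,1}$ be the closure of the locus of Weierstrass points of smooth fibers. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The class $\psi$ is nef \cite[Theorem 6.33]{HM98}. It vanishes on cycles supported on $N$, since the residue trivializes $\omega_f|_N$ up to sign.
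\item[(F2)] The Hodge class $\lambda$ is nef and $\lambda^3>0$ on $\Mb_2$, since $\lambda$ is the pullback of an ample class under the birational Torelli morphism to the Satake compactification. We also write $\lambda$ for its pullbacks.
\item[(F3)] We have $W=3\psi-\lambda-\delta_1$, where $\delta_1$ is the divisor of curves with a separating node \cite[Theorem 2.2]{EH87}.
\item[(F4)] The map $(\rho_1,\rho_2)\colon\Mb_{2,2}\to\Mb_{2,1}\times_{\Mb_2}\Mb_{2,1}$ is an isomorphism over pairs of points outside $N$. Let $\Delta\subset\Mb_{2,2}$ be the divisor where both markings lie on a rational tail. Then $\rho_1$ and $\rho_2$ restrict to the same isomorphism $\Delta\cong\Mb_{2,1}$, and $\Delta|_\Delta=-\psi$ \cite{Knu83}.
\end{enumerate}

\subsection*{The Weierstrass divisor}
The geometric input to the proof is that Weierstrass points can collide only at nodes.

\begin{lemma}
\label{lem-W}
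\leavevmode
\begin{enumerate}
\item[(a)] At each point of $W\setminus N$ there are local coordinates $(t,z)=(t_1,t_2,t_3,z)$ in which $f(t,z)=t$ and $W=\{z=0\}$.
\item[(b)] We have $\psi^2\cdot W^2<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The hyperelliptic involution extends to an involution $\iota$ of the universal curve, because the automorphism scheme of a family of stable curves is finite over the base \cite[Theorem 1.11]{DM69} and $\Mb_2$ is normal. It fixes $W$ pointwise. The map $f$ is smooth at the given point, so we may center coordinates $(t,z)$ there with $f(t,z)=t$. The differential of a non-trivial involution at a fixed point is a non-trivial involution. As $\iota$ fixes the $t_i$, it sends $dz$ to $-dz$ modulo the $dt_i$ at this point. After replacing $z$ by $z-\iota^*z$ we have $\iota(t,z)=(t,-z)$. The divisor $W$ lies in the fixed locus $\{z=0\}$, and hence equals it.

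(b) Differentiation along the fibers gives a map of line bundles
\[
\mathcal{O}(-W)|_W\longrightarrow\omega_f|_W,\qquad u\longmapsto du,
\]
which by (a) is an isomorphism outside $N$. Thus $(\psi+W)\cdot W$ is represented by an effective cycle $R$ supported on $N$. By (F1) we have $\psi\cdot R=0$, so
\[
\psi^2\cdot W^2=-\psi^3\cdot W .
\]
By (F3), the class $(4\psi-\lambda)\cdot W=R+\delta_1\cdot W$ is effective. Since $\psi$ and $\lambda$ are nef, intersecting it with $16\psi^2+4\psi\lambda+\lambda^2$ gives $64\,\psi^3\cdot W\ge\lambda^3\cdot W$. The right side is positive because $W$ surjects onto $\Mb_2$.
\end{proof}

\subsection*{Effective cycles}
For $d$-cycles on a projective variety $X$, write $E\equiv E'$ if $E$ and $E'$ have the same intersection number with every product of $d$ Cartier divisors. This relation is preserved by intersection with a Cartier divisor and, by the projection formula, under pushforward.

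\begin{definition}
A subvariety $Z\subseteq X$ is \emph{isolated} if the only effective cycle $E\equiv Z$ is $Z$ itself.
\end{definition}

Recall that $[Z]$ is \emph{rigid} if all effective cycles representing positive multiples of $[Z]$ are supported on $Z$, and \emph{extremal} if all terms in any expression of $[Z]$ as a sum of effective classes are proportional to $[Z]$. Rational, homological and numerical equivalence each imply $\equiv$. So the class of an isolated subvariety is rigid and extremal, whichever of them is used to define classes.

The first lemma says that it is enough to locate one component of $E$. Its second assertion is a form of the negativity criterion \cite[Lemma 4.1]{CC14}.

\begin{lemma}
\label{lem-one}
If $Z$ is a component of every effective cycle $E\equiv Z$, then $Z$ is isolated. In particular, a prime $\mathbb{Q}$-Cartier divisor $D$ is isolated if $L^{\dim X-2}\cdot D^2<0$ for some nef class $L$.
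\end{lemma}

\begin{proof}
Given an effective $E\equiv Z$, write $E=aZ+E'$, where $Z$ is not a component of $E'$. Then $E'\equiv(1-a)Z$. If $E'\neq0$, taking degrees with respect to an ample divisor gives $a<1$, and $E'/(1-a)$ contradicts the hypothesis. Hence $E'=0$ and $a=1$.

For the second assertion, $L^{\dim X-2}\cdot D\cdot D'\ge0$ for every prime divisor $D'\ne D$. So $D$ is a component of every effective $E\equiv D$.
\end{proof}

The second lemma lets us push forward along a map which contracts $Z$. The bound $\dim h(V)\le e$ in it is \cite[Proposition 2.1]{CC15}; see \cite{Cho26} for a recent extension to nef divisors. The device of cutting by a divisor before pushing forward is used, with an $\omega$-class, in the proof of \cite[Theorem 2.4]{Bla20}.

\begin{lemma}
\label{lem-image}
Let $h\colon X\to Y$ be a morphism of projective varieties, let $Z\subseteq X$ be a subvariety, and let $E\equiv Z$ be effective. Put $e=\dim h(Z)$.
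\begin{enumerate}
\item[(a)] The maximum of $\dim h(V)$ over the components $V$ of $E$ is $e$.
\item[(b)] If $h(Z)$ is isolated, then each component $V$ of $E$ has $h(V)=h(Z)$ or $\dim h(V)<e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim Z$, and let $A$ and $B$ be very ample on $X$ and $Y$. For a $d$-dimensional subvariety $V$ and $0\le k\le d$, the number $A^{d-k}\cdot(h^*B)^k\cdot V$ is positive if $k\le\dim h(V)$ and zero otherwise. Comparing these numbers for $E$ and $Z$ gives (a).

The class $h_*(A^{d-e}\cdot V)$ is supported on $h(V)$. It is therefore zero if $\dim h(V)<e$. If $\dim h(V)=e$ it is a multiple of $h(V)$, and the case $k=e$ above shows that the multiple is positive. So the relation $h_*(A^{d-e}\cdot E)\equiv h_*(A^{d-e}\cdot Z)$ says that $h(Z)$ is equivalent to a combination, with positive coefficients, of all the $e$-dimensional images $h(V)$. This gives (b).
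\end{proof}

\section{Main theorem}
\label{sec-main}

We use the notation of \cite{Bla20} for hyperelliptic loci.

\begin{definition}
For $g\ge2$, let $\Hb_{g,\ell,2m,n}\subseteq\Mb_{g,\ell+2m+n}$ be the closure of the locus of smooth hyperelliptic curves on which $w_1,\dots,w_\ell$ are Weierstrass points, $(+_j,-_j)$ is a conjugate pair for $1\le j\le m$, and $p_1,\dots,p_n$ are unconstrained.
\end{definition}

This locus is empty for $\ell>2g+2$. Otherwise it is irreducible of dimension $2g-1+m+n$. Indeed, it is dominated by the irreducible variety of ordered tuples $(a_1,\dots,a_{2g+2})$ of distinct numbers together with $m+n$ points on the curve $y^2=\prod(x-a_i)$.

\begin{theorem}
\label{thm-base}
The subvarieties $\Hb_{2,1,0,0}$, $\Hb_{2,0,2,0}$ and $\Hb_{2,2,0,0}$ are isolated.
\end{theorem}

\begin{proof}
The divisor $W=\Hb_{2,1,0,0}$ is isolated by Lemma \ref{lem-W}(b) and Lemma \ref{lem-one} with $L=\psi$.

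For the divisor $\Gamma=\Hb_{2,0,2,0}$ we use the same curve as \cite[Lemma 4.2]{CC15} and \cite[Theorem 2.2]{Bla20}. The fiber of $\Mb_{2,2}\to\Mb_2$ over a smooth curve $C$ is $C\times C$, and $\Gamma$ cuts out on it the graph of the hyperelliptic involution. Like the diagonal, this graph has self-intersection $-2$. Hence $\lambda^3\cdot\Gamma^2<0$ by (F2), and Lemma \ref{lem-one} applies with $L=\lambda$.

Now let $Z=\Hb_{2,2,0,0}$, and let $E\equiv Z$ be effective. Identify $\Delta$ with $\Mb_{2,1}$, so that $\rho_1$ and $\rho_2$ are the identity on $\Delta$. For a $3$-cycle $V$ on $\Mb_{2,2}$, regard $\Delta\cdot V$ as a class on $\Mb_{2,1}$ and set
\[
\tau(V)=\psi\cdot W\cdot(\Delta\cdot V)=\rho_1^*\psi\cdot\rho_1^*W\cdot\Delta\cdot V .
\]
Let $V$ be $Z$ or a component of $E$. Since $\rho_i(Z)=W$ is isolated, Lemma \ref{lem-image}(b) shows that
\begin{equation}
\label{eq-images}
\rho_i(V)=W\quad\text{or}\quad\dim\rho_i(V)\le2\qquad(i=1,2).
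\end{equation}
There are three possibilities.

\begin{enumerate}
\item[(i)] \emph{$V\subset\Delta$.} Then $V=\rho_1(V)=W$ by \eqref{eq-images}. As $\Delta|_\Delta=-\psi$, we get
\[
\tau(V)=-\psi^2\cdot W^2>0 .
\]

\item[(ii)] \emph{$V\not\subset\Delta$, and both images $\rho_i(V)$ lie in $W$.} Suppose $V\cap\Delta$ contains a point outside $N$. This point lies in $W$, so (F4) and Lemma \ref{lem-W}(a) give coordinates $(t,z_1,z_2)$ around it in which
\[
V\subseteq\{z_1=z_2=0\}\subset\{z_1=z_2\}=\Delta .
\]
This contradicts $V\not\subset\Delta$, since $V$ is irreducible. Hence $V\cap\Delta\subseteq N$, and $\tau(V)=0$ by (F1).

\item[(iii)] \emph{$V\not\subset\Delta$, and some image $S=\rho_i(V)$ does not lie in $W$.} The effective $2$-cycle $\Delta\cdot V$ is supported on $S$, which is irreducible and has dimension at most two by \eqref{eq-images}. So either $\Delta\cdot V=0$, or $S$ is a surface and $\Delta\cdot V$ is a positive multiple of it. Since $W\cdot S$ is effective and $\psi$ is nef, $\tau(V)\ge0$.
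\end{enumerate}

The locus $Z$ falls under (ii), so $\tau(E)=\tau(Z)=0$. Therefore no component of $E$ lies in $\Delta$.

By Lemma \ref{lem-image}(a), some component $V$ of $E$ surjects onto $\Mb_2$, and \eqref{eq-images} forces $\rho_1(V)=\rho_2(V)=W$. As $V\not\subset\Delta$, its general point is a smooth curve with two distinct Weierstrass points. Thus $V=Z$, and $Z$ is isolated by Lemma \ref{lem-one}.
\end{proof}

The Main Theorem now follows by examining the markings one or two at a time.

\begin{theorem}
\label{thm-main}
For $0\le\ell\le6$ and $m,n\ge0$, the subvariety $H=\Hb_{2,\ell,2m,n}$ is isolated. In particular, its class is rigid and extremal.
\end{theorem}

\begin{proof}
Let $E\equiv H$ be effective, and let $\phi\colon\Mb_{2,\ell+2m+n}\to\Mb_{2,m+n}$ forget all the $w_i$ and all the $-_j$. Since $\phi(H)=\Mb_{2,m+n}$, Lemma \ref{lem-image}(a) gives a component $V$ of $E$ with $\phi(V)=\Mb_{2,m+n}$. By Lemma \ref{lem-one}, it suffices to show that $V=H$.

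The images $\rho_{\{w_i\}}(V)$ and $\rho_{\{w_i,w_{i'}\}}(V)$, for $i\ne i'$, surject onto $\Mb_2$, so they have dimension at least three. The images $\rho_{\{+_j,-_j\}}(V)$ surject onto $\Mb_{2,\{+_j\}}$, so they have dimension at least four. The corresponding images of $H$ have dimensions three, three and four, and are isolated by Theorem \ref{thm-base}. Lemma \ref{lem-image}(b) therefore gives
\[
\rho_{\{w_i\}}(V)=\Hb_{2,1,0,0},\qquad
\rho_{\{w_i,w_{i'}\}}(V)=\Hb_{2,2,0,0},\qquad
\rho_{\{+_j,-_j\}}(V)=\Hb_{2,0,2,0}.
\]

A general point of $V$ is a smooth genus-two curve $C$, possibly with rational trees attached. Contract these trees and consider the images of the markings in $C$. By the choice of $V$, the images of the $+_j$ and the $p_k$ form a general $(m+n)$-tuple. By the equalities above, the $w_i$ map to distinct Weierstrass points, and each $-_j$ maps to the conjugate of the image of $+_j$. So all the images are distinct. A rational tree would carry at least two markings with the same image, so there is none. The general point of $V$ thus lies in $H$, and $V=H$ because the dimensions agree.
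\end{proof}

\section{Higher genus}
\label{sec-higher}

Reductions to low codimension in arbitrary genus appear in \cite[Theorem 4]{CT16} and \cite[\S3]{Bla20}. The base cases in the latter carry arbitrarily many free points. The argument above needs only four loci in each genus.

\begin{proposition}
Let $g\ge3$. If $\Hb_{g,0,0,0}$, $\Hb_{g,1,0,0}$, $\Hb_{g,2,0,0}$ and $\Hb_{g,0,2,0}$ are isolated, then so is every non-empty $H=\Hb_{g,\ell,2m,n}$.
\end{proposition}

\begin{proof}
Take $E$ and $\phi$ as in the proof of Theorem \ref{thm-main}. Choose a component $V$ of $E$ with $\dim\phi(V)=\dim\phi(H)=2g-1+m+n$. Its image in $\Mb_g$ has dimension at least $2g-1$, so it equals $\Hb_{g,0,0,0}$ by Lemma \ref{lem-image}(b). The fiber of $\Mb_{g,m+n}\to\Mb_g$ over a smooth curve is irreducible of dimension $m+n$, and hence $\phi(V)=\phi(H)$. The rest of the proof is the same, with the dimensions three and four replaced by $2g-1$ and $2g$.
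\end{proof}

We do not establish these hypotheses. For $g\ge3$ the three pointed loci all have codimension at least two, and the proof of Theorem \ref{thm-base} does not apply to them.

\end{document}
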